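\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\nolinebreak\hfill\mbox{\rule[-1.5pt]{5pt}{10.5pt}}}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\ph}{{\rm PH}}
\newcommand{\pnp}{{\rm P}^{\rm NP}}
\newcommand{\thetatwo}{\Theta_2^p}
\newcommand{\sigmatwo}{\Sigma_2^p}
\newcommand{\pitwo}{\Pi_2^p}
\newcommand{\score}{\mbox{\it Score}}
\newcommand{\voter}[1]{\langle #1\rangle}
\newcommand{\dw}{\mbox{\tt DodgsonWinner}}
\newcommand{\dm}{\mbox{\tt DodgsonManipulation}}
\newcommand{\db}{\mbox{\tt DodgsonBribery}}
\newcommand{\dl}{\mbox{\tt DodgsonProfitableLie}}
\newcommand{\qsat}{\mbox{\tt QSAT}_2}

\title{Strategic Voting in Dodgson Elections:\\
Manipulating Lewis Carroll's Voting System is Complete for
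${\rm NP}^{\rm NP}$, Even for a Single Voter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Lewis Carroll's voting system elects the candidate who can be turned into a
Condorcet winner by the fewest exchanges of adjacent candidates in the votes.
Hemaspaandra, Hemaspaandra, and Rothe proved that its winner problem is
complete for parallel access to NP. We determine the complexity of voting
strategically in this system. Deciding whether one voter can make a given
candidate win is complete for $\sigmatwo=\np^{\np}$. The same holds for
coalitions of every fixed size, for bribery with every fixed positive budget,
and for deciding whether a voter gains by lying. The lower bounds do not depend
on how ties are broken. Consequently, unless the polynomial hierarchy
collapses, a voter who can compute Dodgson winners for free still cannot find a
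successful strategic vote in polynomial time. In Young's closely related
system, by contrast, the problem for one voter can be solved with parallel
access to NP.
\end{abstract}

\section{Introduction}

A Condorcet winner is a candidate whom a majority prefers to each opponent.
Since there may be no such candidate, Charles Dodgson (Lewis Carroll) suggested
in 1876 that one elect whoever comes nearest, with distance measured by the
number of exchanges of adjacent candidates that must be made in the
votes~\cite{Dod76}. Like every reasonable system for three or more candidates,
his system sometimes rewards a voter for misreporting her
preferences~\cite{Gib73,Sat75}.

In 1989, Bartholdi, Tovey, and Trick posed two computational questions about
voting systems. The first is how hard it is to tell who won. For Carroll's
system they proved NP-hardness~\cite{BTT89b}, and Hemaspaandra, Hemaspaandra,
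and Rothe settled the matter by proving completeness for $\thetatwo$, the class
of problems solvable with parallel queries to NP~\cite{HHR97}. The systems of
Young and Kemeny have $\thetatwo$-complete winner problems as
well~\cite{RSV03,HSV05}.

The second question is how hard it is for a voter who knows the other votes to
find a vote that elects her favorite~\cite{BTT89a}. For many systems a greedy
algorithm finds one. For some, such as the single transferable
vote~\cite{BO91}, the problem is NP-complete, and it can be no harder than that
when winners are easy to compute. For Carroll's system the evident upper bound
is $\sigmatwo$, since one can guess a vote and then ask an NP oracle who wins.
The evident lower bound is $\thetatwo$-hardness, and it is obtained by allowing
the set of strategic voters to be empty. That lower bound says nothing about
strategy. It leaves open the possibility that choosing a vote is easy for
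anyone who is able to count the votes.

{\em We close this gap. Manipulation of Dodgson elections is
$\sigmatwo$-complete for a single voter and for every fixed number of voters,
and bribery is $\sigmatwo$-complete for every fixed positive budget.} Thus
strategic voting in Carroll's system is strictly harder than winner
determination, unless the polynomial hierarchy collapses.

The closest earlier results are the following. Fitzsimmons, Hemaspaandra,
Hoover, and Narv\'aez~\cite{FHHN19} proved $\sigmatwo$-completeness for several
{\em control\/} problems, among them adding and deleting candidates in Dodgson
elections. In control, the reduction supplies the list of objects from which
the attacker chooses. A manipulator may cast any vote at all, which makes lower
bounds harder to obtain. Fitzsimmons and Hemaspaandra~\cite{FH21} discuss this
obstacle. They proved that manipulation is $\sigmatwo$-complete for a variant
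of Slater's system in which candidates carry weights, and they conjectured the
same for Kemeny's system. De~Haan~\cite{Haa17} proved $\sigmatwo$-completeness
for manipulation in the more expressive setting of judgment aggregation. Our
results concern Carroll's system in its standard form, with no weights and no
restrictions on the strategic votes.

Our proof uses a feature of Dodgson scores that the greedy algorithm does not
take into account. A manipulator who wants to defeat a rival $d$ ranks $d$
last. But $d$ may then climb back up through that very vote, so the order of
the {\em other\/} candidates matters. We build an election in which $d$ must
climb almost to the top of the manipulator's vote, and can stop early exactly
when the candidates still above it represent a satisfiable set of clauses. The
manipulator must therefore begin her ballot with a small unsatisfiable set of
clauses. The difficulty is to deny her every easier way of stopping $d$,
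including the use of the auxiliary candidates that the construction itself
introduces. We retain two devices from earlier work: the view of a Dodgson
score as a covering problem~\cite{BTT89b}, and the use of separating candidates
and of voters who adjust the pairwise margins~\cite{BTT89b,HHR97}.

\section{Preliminaries}\label{s:prelims}

We use the classes $\thetatwo\subseteq\pnp\subseteq\sigmatwo=\np^{\np}$, the
class $\pitwo$ of complements of $\sigmatwo$ sets, and the polynomial hierarchy
PH. Hardness and completeness refer to polynomial-time many-one reductions. The
cardinality of a set or multiset $A$ is written $||A||$.

Let $\qsat$ be the set of true formulas of the form
\[
\Psi=\exists x_1\cdots\exists x_a\;\neg\exists y_1\cdots\exists y_{a'}\;\psi ,
\]
where $a\geq1$ and $\psi$ is in conjunctive normal form. This set is
$\sigmatwo$-complete~\cite{Sto76,Wra76}. We regard a formula in conjunctive
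normal form as a set of clauses. A {\em unit clause\/} consists of one literal.

An election consists of a set $C$ of candidates and a list $V$ of votes, each a
strict linear order on $C$. As in~\cite{HHR97}, the vote $\voter{a<b<c}$ ranks
$c$ first and $a$ last. When a set appears inside a vote, its members appear
there in an arbitrary order. A {\em switch\/} exchanges two adjacent candidates
in one vote. The {\em Dodgson score\/} $\score(c)$ is the least number of
switches after which $c$ is preferred to each other candidate by more than half
of the voters. The {\em winners\/} are the candidates of least score.

Whether a score is at most a given number is an NP question, and scores are
polynomially bounded. Hence the set of winners can be computed in polynomial
time with an NP oracle~\cite{HHR97}.

\section{The Complexity of Dodgson Manipulation}\label{s:main}

The following are the standard manipulation problem~\cite{BTT89a,CSL07} and the
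standard bribery problem~\cite{FHH09}, stated for Carroll's system.

\begin{description}
\item[Decision Problem:] \dm
\item[Instance:] An election $\voter{C,V}$; a candidate $p\in C$; a positive
integer $k$, in unary.
\item[Question:] Are there $k$ votes whose addition to $V$ makes $p$ a winner?
\end{description}

\smallskip

\begin{description}
\item[Decision Problem:] \db
\item[Instance:] An election $\voter{C,V}$; a candidate $p\in C$; a positive
integer $k$.
\item[Question:] Can $p$ be made a winner by replacing at most $k$ of the votes
in $V$ with arbitrary votes?
\end{description}

Our main result is the following.

\begin{theorem}\label{t:main}
\dm\ is $\sigmatwo$-complete. It remains so for every fixed $k\geq1$, and also
if $p$ is required to be the unique winner.
\end{theorem}

Since $\dw$ is in $\thetatwo$, this separates manipulation from winner
determination.

\begin{corollary}\label{c:main}
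Unless $\ph=\pnp$, no polynomial-time algorithm with an oracle for \dw, or for
any other set in $\pnp$, finds a successful vote for a single manipulator
whenever one exists.
\end{corollary}

Indeed, the output of such an algorithm could be checked with an NP oracle, so
Theorem~\ref{t:main} would give $\sigmatwo\subseteq\pnp$.

We derive Theorem~\ref{t:main} from three lemmas. The first is the familiar
fact that a candidate never needs to do anything but move
upward~\cite{BTT89b}. To {\em lift\/} $d$ by $\ell$ in a vote is to move $d$
past the $\ell$ candidates immediately above it. We say that $d$ {\em passes\/}
those candidates. A {\em plan\/} for $d$ specifies a lift, possibly by zero, in
each vote. Its {\em cost\/} is the sum of the lifts, and it is
{\em successful\/} if it makes $d$ a Condorcet winner.

\begin{lemma}\label{l:lift}
$\score(d)$ is the least cost of a successful plan for $d$.
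\end{lemma}

The second lemma provides the problem from which we reduce. It is a form of the
known $\sigmatwo$-hardness of finding a smallest unsatisfiable set of clauses,
and its proof follows the idea of Liberatore~\cite{Lib05}. We include the proof
because we need a unit clause and a gap of one.

\begin{lemma}\label{l:core}
Given an instance $\Psi$ of $\qsat$, one can compute in polynomial time an
integer $h\geq1$ and a set $\varphi$ of clauses over $n\geq h+1$ variables such
that
\begin{enumerate}
\item if $\Psi$ is true, then $\varphi$ has an unsatisfiable subset that has at
most $h$ clauses and contains a unit clause, and
\item if $\Psi$ is false, then every subset of $\varphi$ with at most $h+1$
clauses is satisfiable.
\end{enumerate}
\end{lemma}

The third lemma carries the weight of the argument. We state it in a form that
covers bribery too. Suppose that $V$ is a list of votes and that $p$, $d$,
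and~$k$ have been fixed. Let $V^+$ be $V$ together with $k$ copies of the vote
$\voter{\cdots<p<d}$. A {\em variant\/} is any list obtained from $V^+$ by
replacing $k$ of its votes with arbitrary votes, which may equal the ones they
replace. In particular, $V$ together with any $k$ votes is a variant.

\begin{lemma}\label{l:election}
Given $\varphi$ and $h$ as in Lemma~\ref{l:core}, and given $k\geq1$ in unary,
one can compute in polynomial time an election $\voter{C,V}$, candidates
$p,d\in C$, and an integer $K$ with the following properties.
\begin{description}
\item[(i)] In every variant, $\score(p)\geq K$, and $\score(c)>K$ for all
$c\in C\setminus\{p,d\}$.
\item[(ii)] If $k$ votes that prefer $p$ to $d$ are added to $V$, then
$\score(p)=K$.
\item[(iii)] If $k$ copies of $\voter{\cdots<d<p}$ are added to $V$, then
$\score(d)<K$.
\item[(iv)] If $\Psi$ is false, then $\score(d)<K$ in every variant.
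\item[(v)] If $\Psi$ is true, then there is a vote $w^*$ that prefers $p$ to
$d$ such that, when $k$ copies of $w^*$ are added to $V$, we have
$\score(d)>K$.
\end{description}
\end{lemma}

The proofs of the three lemmas follow.

\medskip

\noindent{\bf Proof of Lemma~\ref{l:lift}.}
A plan of cost $\ell$ can be carried out with $\ell$ switches. Conversely,
consider any sequence of switches that makes $d$ a Condorcet winner, and fix
one vote. Among the candidates that start above $d$ and end below $d$, let $z$
be the one that starts highest, say $\ell$ positions above $d$. (If there is
none, let $\ell=0$.) The pair $\{z,d\}$ has been reversed. For each of the
$\ell-1$ candidates $y$ that start between $d$ and $z$, either $y$ ends below
$d$, or $y$ ends above $d$ and hence above $z$. So $\{y,d\}$ or $\{y,z\}$ has
been reversed. A switch reverses just one pair, so at least $\ell$ switches
were made in this vote. Lifting $d$ by $\ell$ puts it above every candidate
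that it finally precedes. Doing this in each vote gives a successful plan that
costs no more than the given sequence.~\qed

\medskip

\noindent{\bf Proof of Lemma~\ref{l:core}.}
Let $\psi$ have $s$ clauses, and let $W=s+2a+2$. For each of the $2a$ literals
$\lambda\in\{x_i,\overline{x_i}\}$, introduce variables
$v_{\lambda,1},\ldots,v_{\lambda,W}$ and a {\em chain\/} of $W$ clauses,
\[
(v_{\lambda,1}),\quad(\neg v_{\lambda,1}\vee v_{\lambda,2}),\quad\ldots,\quad
(\neg v_{\lambda,W-1}\vee v_{\lambda,W}).
\]
Introduce also variables $e_1,\ldots,e_a$ and the following $W-2$
{\em structural\/} clauses. For each $i$ and each
$\lambda\in\{x_i,\overline{x_i}\}$, take $(\neg v_{\lambda,W}\vee e_i)$. For
each clause of $\psi$, take the clause obtained by replacing every $x$-literal
$\lambda$ with $\neg v_{\overline{\lambda},W}$ and appending
$\neg e_1\vee\cdots\vee\neg e_a$. Let $\varphi$ consist of the chains and the
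structural clauses, and let $h=aW+W-2$. There are at least $2aW\geq h+1$
variables.

Suppose that $\Psi$ is true, as witnessed by an assignment $\alpha$ to the
$x$-variables. Take the structural clauses and the chains of the $a$ literals
that are true under $\alpha$. This set has at most $h$ clauses and includes a
unit clause. Any satisfying assignment for it sets $v_{\lambda,W}$ to true for
each true literal $\lambda$, and hence sets every $e_i$ to true. It must then
satisfy the $y$-part of each clause of $\psi$ that $\alpha$ leaves unsatisfied.
This is impossible by the choice of $\alpha$.

Suppose that $\Psi$ is false, and let $\Phi\subseteq\varphi$ have at most
$h+1<(a+1)W$ clauses. Then $\Phi$ contains at most $a$ complete chains. Set all
variables of the complete chains to true. In an incomplete chain whose first
missing clause is the $j$th, set the first $j-1$ variables to true and the rest
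to false. This satisfies all chain clauses in $\Phi$, and it makes
$v_{\lambda,W}$ true exactly when the chain of $\lambda$ is complete. If for
some $i$ neither $x_i$ nor $\overline{x_i}$ has a complete chain, then we
satisfy all structural clauses by setting $e_i$ to false and the other
$e$-variables to true. Otherwise each $i$ has exactly one complete chain, and
these chains define an assignment $\alpha$ to the $x$-variables. Since $\Psi$
is false, $\alpha$ extends to a satisfying assignment of $\psi$. Using its
values for the $y$-variables and setting every $e_i$ to true again satisfies
all structural clauses.~\qed

\medskip

\noindent{\bf Proof of Lemma~\ref{l:election}.}
Number the variables of $\varphi$ from $1$ to $n$, and let
\[
g=k+2,\qquad \rho=2(kg+1)(2n+1),\qquad J=2h+k+3.
\]

\smallskip
\noindent{\em The candidates.}
Besides $p$ and $d$ there are four kinds of candidates.
\begin{itemize}
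\item Each clause of $\varphi$ is a {\em clause candidate}.

\item The set $R$ of {\em pool candidates\/} is the union of disjoint classes
$R_0,\ldots,R_{2g-1}$, each of size $\rho$.

\item An {\em option\/} for variable $i$ is a tuple $o=(i,b,r,j,\tau)$ with
$b\in\{\mbox{true},\mbox{false}\}$, $r\in R$, $1\leq j\leq J$, and
$\tau\in\{1,2\}$. Its {\em partner\/} $o'$ is the option that differs from $o$
only in $\tau$. The {\em guards\/} of variable $i$ are all sets consisting of
one or two options for variable $i$, except for the partner pairs $\{o,o'\}$.
Each guard is a candidate.
\end{itemize}
Call the clause candidates, pool candidates, and guards {\em targets}. Let $T$
be the set of targets, and let
\[
t=||T||,\qquad L=(2n+k+2)\,t,\qquad \sigma=(2n+1)L.
\]
\begin{itemize}
\item The set $S$ of {\em separators\/} is the union of disjoint classes
$S_0,\ldots,S_{g-1}$, each of size~$\sigma$.
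\end{itemize}
The number of candidates other than $d$ is $m=g\sigma+t+1$. We define
\[
K=km+2nL-h.
\]
Since $m>n>h$, and since $t>k$ implies $k(t+1)<L$, we have
\begin{equation}\label{e:K}
2nL<K<km+2nL<(kg+1)\sigma .
\end{equation}

The roles of these candidates are as follows. The guards will force $d$ to
choose a truth value for each variable. The pool will force $d$ to climb
through the manipulators' votes. We must also prevent the manipulators from
stopping $d$ simply by ranking a guard or a pool candidate first. This is why
every truth value is offered through many different options.

\smallskip
\noindent{\em The votes.}
Let $N$ be the total number of options, and let
\[
Q=N+K+2k+1,\qquad H=(4g-3)Q.
\]
Note that $H\geq9Q$. The list $V$ will have $2H-1-k$ votes. Thus every variant
has $2H-1$ votes, and a majority means at least $H$ of them. The votes are of
three kinds.

\begin{description}
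\item[(a) Option votes.]
For an option $o=(i,b,r,j,\tau)$, let $X_o$ contain all guards of variable $i$
that do not have $o$ as an element. If $\tau=1$, then let $X_o$ also contain
the pool candidate $r$ and every clause that is satisfied by giving variable
$i$ the value $b$. Note that the guard $\{o'\}$ is in $X_o$. The vote of $o$ is
\[
\voter{\cdots<p<d<\mbox{($L-||X_o||$ separators)}<
X_o\setminus\{\{o'\}\}<\{o'\}}.
\]
Exactly $L$ candidates are above $d$ in this vote.

\item[(b) Balancing votes.]
For $q=1,\ldots,4gQ$, there is a vote
\[
\voter{\cdots<p<d<S\setminus S_{q\bmod g}<Y_q},
\]
where $Y_q\subseteq T\setminus R_{q\bmod 2g}$. We choose the sets $Y_q$ so
that, counting the option votes and the balancing votes together, every guard
is above $d$ exactly $H$ times and every other target is above $d$ exactly
$H-1$ times. This can be done separately for each target: the number of sets
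$Y_q$ that must contain it lies between $H-1-N\geq0$ and $H$, and it is allowed
in at least $(4g-2)Q\geq H$ of them. Finally, in exactly $H-k-K$ of the
balancing votes we move $p$ to the top. (Note that $0\leq H-k-K\leq 4gQ$.)

\item[(c) Filler votes.]
All remaining votes are $\voter{\cdots<p<d}$. Their number is
\[
(2H-1-k)-N-4gQ=(4g-6)Q-(N+k+1)\geq5Q.
\]
\end{description}

All parameters are polynomially bounded in $k$ and the size of $\varphi$, so
the election can be built in polynomial time.

We record the standing of $d$ in $V$. A separator is above $d$ in at most
$N+(4g-4)Q\leq H-1-k$ votes, and $p$ is above $d$ in $H-k-K\leq H-1-k$ votes.
Together with the choice of the sets $Y_q$, this shows that the number of votes
of $V$ that prefer $d$ to a candidate $c$ is
\begin{equation}\label{e:counts}
\begin{array}{ll}
\mbox{exactly } H-(k+1) & \mbox{if $c$ is a guard,}\\
\mbox{exactly } H-k & \mbox{if $c$ is a clause candidate or a pool candidate,}\\
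\mbox{at least } H & \mbox{if $c$ is a separator or $c=p$.}
\end{array}
\end{equation}
We will also use the following fact, which holds because no guard contains both
members of a partner pair.
\begin{quote}
$(*)$\quad Let $o$ and $o'$ be partner options for variable $i$. Lifting $d$ to
the top of both of their votes costs $2L$. It passes every guard of variable
$i$ at least once, and it passes twice every such guard that contains neither
$o$ nor $o'$.
\end{quote}

\smallskip
\noindent{\em Properties (i), (ii), and (iii).}
In a variant, at most $(H-k-K)+k=H-K$ votes prefer $p$ to $d$. A switch changes
this number by at most one, so $\score(p)\geq K$. Next let $c\notin\{p,d\}$. In
$V^+$, the candidate $c$ can be above $p$ only in the $N$ option votes and in
the $3Q+k+K$ balancing votes that do not rank $p$ first. In a variant,
therefore, at most $N+3Q+2k+K<4Q$ votes prefer $c$ to $p$. Hence
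$\score(c)>H-4Q\geq5Q>K$, which proves~(i).

The same count shows that in every variant a majority prefers $p$ to each
$c\notin\{p,d\}$. If the $k$ votes added to $V$ prefer $p$ to $d$, then exactly
$H-K$ votes do so in all. Switching $p$ with $d$ in $K$ of the filler votes
then makes $p$ a Condorcet winner. With~(i), this proves~(ii).

In the situation of~(iii), the added votes rank $d$ above all targets.
By~(\ref{e:counts}), $d$ needs only to pass each guard once. By~$(*)$ it can do
so at cost $2nL<K$.

\smallskip
\noindent{\em Property (iv).}
Suppose that $\Psi$ is false, and consider a variant whose $k$ new votes are
$w_1,\ldots,w_k$. The list $V^+$ was formed from $V$ by adding $k$ votes that
rank $d$ first, and $k$ votes were then removed. So, against each opponent, $d$
has at least as much support among the retained votes as it has in $V$.

Let $Z$ consist of the $h+1$ highest candidates in $w_1$ other than $d$. In
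$w_1$, lift $d$ until it is above all candidates outside $Z$. This costs at
most $m-(h+1)$. In each of $w_2,\ldots,w_k$, lift $d$ to the top, which costs
at most $(k-1)m$ in all. By~(\ref{e:counts}), it now suffices for $d$ to pass,
in the retained votes,
\begin{itemize}
\item each guard outside $Z$ once,
\item each guard in $Z$ twice, and
\item each clause candidate in $Z$ and each pool candidate in $Z$ once.
\end{itemize}

By Lemma~\ref{l:core}, some assignment $(b_1,\ldots,b_n)$ satisfies all clauses
in $Z$. Since $n\geq h+1$, we can choose $r_1,\ldots,r_n\in R$ so that every
pool candidate in $Z$ is among them. For each variable $i$, consider the $J$
partner pairs
\[
\{(i,b_i,r_i,j,1),\ (i,b_i,r_i,j,2)\},\qquad 1\leq j\leq J.
\]
At most $2(h+1)$ of these pairs meet a guard in $Z$, since a guard has at most
two elements. At most $k$ of them have had a vote replaced. As $J>2(h+1)+k$,
some pair is affected in neither way. Lift $d$ to the top of both votes of that
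pair.

By~$(*)$, this passes all guards as often as required. The votes with $\tau=1$
take care of the clause candidates and the pool candidates in $Z$. The plan is
thus successful, and its cost is at most $km-(h+1)+2nL=K-1$.

\smallskip
\noindent{\em Property (v).}
Suppose that $\Psi$ is true. Let $\Phi\subseteq\varphi$ be an unsatisfiable set
of at most $h$ clauses that contains a unit clause $u$. Define
\[
w^*=\voter{d<p<S<T\setminus\Phi<\Phi\setminus\{u\}<u},
\]
and add $k$ copies of $w^*$ to $V$. We call them the {\em strategic\/} votes.
Suppose, for a contradiction, that $\score(d)\leq K$. By Lemma~\ref{l:lift},
$d$ has a successful plan of cost at most $K$. By~(\ref{e:counts}), this plan
passes each guard at least $k+1$ times and every other target at least $k$
times.

Say that a vote is {\em used\/} if the plan passes a target in it. No filler
vote is used. Because separators lie between $d$ and the targets, the plan
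spends at least
\[
\begin{array}{ll}
L-t\geq L/2 & \mbox{on each used option vote,}\\
(g-1)\sigma & \mbox{on each used balancing vote, and}\\
m-t> g\sigma & \mbox{on each used strategic vote.}
\end{array}
\]

We first show that {\em all strategic votes are used, and no balancing vote is
used}. Let $e$ strategic votes be unused, and let $f$ balancing votes be used.
If $f\geq e+1$, then since $e\leq k=g-2$, the cost is at least
\[
(k-e)g\sigma+(e+1)(g-1)\sigma=kg\sigma+(g-e-1)\sigma\geq(kg+1)\sigma .
\]
This contradicts~(\ref{e:K}), so $f\leq e$. Now suppose that $e\geq1$. Then
there is a pool class each of whose members is passed in at most $e-1$
balancing votes. If $f<e$, any class will do. If $f=e$, take a used balancing
vote, say the $q$th, and take the class $R_{q\bmod 2g}$, which lies below $d$
in that vote. A member of the chosen class is passed at most $(k-e)+(e-1)=k-1$
times in the strategic and balancing votes, so it must be passed in an option
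vote. An option vote has at most one pool candidate above $d$. Hence at least
$\rho$ option votes are used, and they cost at least $\rho L/2=(kg+1)\sigma$.
This again contradicts~(\ref{e:K}). So $e=f=0$.

Next we show that {\em the used option votes consist of one partner pair for
each variable, and $d$ is lifted to the top in each of them}. The strategic
votes pass a guard at most $k$ times, so each guard must be passed in an option
vote of its own variable. The vote of $o$ does not have the guard $\{o\}$
above~$d$, so at least two option votes are used for each variable. If $2n+1$
or more option votes were used in all, the cost would be at least
\[
k(m-t)+(2n+1)(L-t)=km+2nL+\bigl(L-(2n+k+1)t\bigr)>K.
\]
So exactly two, say those of $o_1$ and $o_2$, are used for each variable. The
options $o_1$ and $o_2$ are partners, since otherwise $\{o_1,o_2\}$ would be a
guard that is passed in neither vote. The guard $\{o_2\}$ is not above $d$ in
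the vote of $o_2$. It must therefore be passed in the vote of $o_1$, where it
is ranked first. The same holds with $o_1$ and $o_2$ exchanged. This proves the
claim.

Consequently the option votes cost at least $2nL$, and the strategic votes cost
at most $km-h$. Partners carry the same truth value, so the used pairs define
an assignment $\beta$. Every clause that is passed in an option vote is
satisfied by $\beta$.

Finally, consider the unit clause $u$. It mentions only one variable, and of
the two used votes for that variable only the one with $\tau=1$ can have $u$
above $d$. So $u$ is passed in at most one option vote, and hence in at least
$k-1$ strategic votes. Since $u$ is ranked first in $w^*$, each of these $k-1$
votes costs $m$. The remaining strategic vote then costs at most $m-h$, so its
top $h$ candidates are not passed in it. These include all of $\Phi$. Each
clause of $\Phi$ is thus passed in at most $k-1$ strategic votes, and must be
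passed in an option vote. It follows that $\beta$ satisfies $\Phi$. This
contradiction proves~(v).~\qed

\medskip

With the lemmas in hand, the main theorem follows quickly.

\medskip

\noindent{\bf Proof of Theorem~\ref{t:main}.}
For the upper bound, guess the $k$ votes and compute the set of winners with an
NP oracle.

For the lower bound, fix $k\geq1$. Given $\Psi$, apply Lemmas~\ref{l:core}
and~\ref{l:election}, and output $\voter{C,V}$, $p$, and $k$. If $\Psi$ is
true, let all $k$ manipulators cast $w^*$. By (i), (ii), and~(v), the score of
$p$ is then $K$ and all other scores are greater, so $p$ is the unique winner.
If $\Psi$ is false, then by (i) and~(iv), $d$ is the unique winner however the
manipulators vote.~\qed

\medskip

Both outcomes in this reduction have a unique winner. The lower bound therefore
holds under every method of breaking ties. The same election also settles
bribery.

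\begin{theorem}\label{t:bribery}
\db\ is $\sigmatwo$-complete. It remains so for every fixed $k\geq1$, and also
if $p$ is required to be the unique winner.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{t:bribery}.}
For the upper bound, guess the bribery and compute the set of winners. For the
lower bound, output $\voter{C,V^+}$, $p$, and $k$. If $\Psi$ is true, replacing
the $k$ added votes with $w^*$ makes $p$ the unique winner. If $\Psi$ is false,
every bribery of at most $k$ voters produces a variant, in which $d$ is the
unique winner by (i) and~(iv).~\qed

\medskip

The theorem of Gibbard and Satterthwaite concerns a voter who has true
preferences and wishes to improve on the truthful outcome. The corresponding
problem is the following.

\begin{description}
\item[Decision Problem:] \dl
\item[Instance:] An election; one distinguished voter, whose vote is her true
preference order.
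\item[Question:] Can she change her vote so that she prefers every winner of
the new election to every winner of the original election?
\end{description}

We also consider {\em destructive manipulation}~\cite{CSL07}, in which the $k$
added votes are to prevent a given candidate from being a winner. In the
{\em possible winner\/} and {\em necessary winner\/} problems~\cite{KL05}, the
votes are partial orders, and one asks whether a given candidate wins for some
way, respectively for every way, of extending them to linear orders.

\begin{theorem}\label{t:more}
\dl\ is $\sigmatwo$-complete. For Dodgson elections, destructive manipulation
is $\sigmatwo$-complete for every fixed $k\geq1$. The possible winner problem
is $\sigmatwo$-complete and the necessary winner problem is $\pitwo$-complete,
even if all votes but one are linear orders.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{t:more}.}
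The upper bounds follow as before. For \dl, take $k=1$ and add to $V$ a
distinguished voter with true preference $\voter{\cdots<d<p}$. By (i)
and~(iii), $d$ is the unique winner of the truthful election. If $\Psi$ is
true, she makes $p$ the unique winner by casting $w^*$. If $\Psi$ is false, no
vote of hers changes the outcome.

For destructive manipulation, the proof of Theorem~\ref{t:main} shows that $k$
added votes can prevent $d$ from winning if and only if $\Psi$ is true. For the
last two problems, take $k=1$ and add to $V$ the empty partial order. Then $p$
is a possible winner if and only if $\Psi$ is true, and $d$ is a necessary
winner if and only if $\Psi$ is false.~\qed

\medskip

One might suspect that manipulation is $\sigmatwo$-complete whenever the winner
problem is $\thetatwo$-complete. Young's system~\cite{You77} shows otherwise,
unless the polynomial hierarchy collapses. The {\em Young score\/} of $c$ is
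the largest size of a sublist of the votes in which no candidate is preferred
to $c$ by more than half of the voters, and the candidates of largest score
win. The proof below recasts the greedy algorithm of~\cite{BTT89a} as a
certificate of failure.

\begin{proposition}\label{p:young}
Manipulation of Young elections by a single voter is in $\thetatwo$.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{p:young}.}
The Young score of $c$ depends on the manipulator's vote only through the set
$B$ of candidates that she ranks above $c$. Call this score $y(c,B)$. It does
not increase when $B$ grows, and the statement ``$y(c,B)\geq\ell$'' is an NP
predicate. Call a nonempty set $D\subseteq C\setminus\{p\}$ an
{\em $\ell$-obstacle\/} if $y(c,C\setminus D)>\ell$ for all $c\in D$. Let
$\ell^*=y(p,\emptyset)$.

Suppose that there is an $\ell^*$-obstacle $D$. In any vote, the highest member
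of $D$ has only candidates from $C\setminus D$ above it. Its score then exceeds
$\ell^*$, while the score of $p$ is at most $\ell^*$, so $p$ loses. Suppose
instead that there is no $\ell^*$-obstacle. Rank $p$ first, and fill in the
rest of the vote from the top. If $D$ is the set of candidates not yet placed,
then some $c\in D$ has $y(c,C\setminus D)\leq\ell^*$, and we place that
candidate next. The resulting vote makes $p$ a winner.

The existence of an $\ell$-obstacle is an NP predicate. So we ask in parallel,
for every $\ell$ from zero to the number of voters, whether
$y(p,\emptyset)\geq\ell$ and whether there is an $\ell$-obstacle. The answers
decide the instance.~\qed

\medskip

The first step of this proof fails for Carroll's system, since a Dodgson score
depends on the order of the candidates in $B$ and not only on the set $B$.
Theorem~\ref{t:main} shows that no other argument can give the same upper bound
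for Carroll's system, unless $\ph=\thetatwo$.

\section{Conclusions}

We have shown that manipulating a Dodgson election is $\sigmatwo$-complete,
even for one voter, and that the same is true of bribery and of recognizing a
profitable lie. Together with the $\thetatwo$-completeness of the winner
problem~\cite{HHR97}, this gives exact answers for Carroll's system to both of
the questions that Bartholdi, Tovey, and Trick posed in 1989. Unless the
polynomial hierarchy collapses, the two answers differ. For a single
manipulator, moreover, Carroll's system is then harder to manipulate than
Young's, although their winner problems are equally hard.

These are worst-case results, and our elections have polynomially many
candidates and voters. We make no claim that manipulation is hard on typical
elections. Our construction also depends on the way in which Dodgson scores
charge for distance within a vote. It does not determine the complexity of
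manipulating Young elections with two or more voters, and it does not address
the conjecture of Fitzsimmons and Hemaspaandra~\cite{FH21} on Kemeny elections.

\end{document}
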